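\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hf}[3]{H^{0,1}_{1,1}\!\left[\,#1\,\middle|\,
  \begin{matrix}#2\\[3pt] #3\end{matrix}\,\right]}
\newcommand{\Gf}[5]{G^{0,#1}_{#1,#2}\!\left(#3\,\middle|\,
  \begin{matrix}#4\\[3pt] #5\end{matrix}\right)}

\title{The Fox $H$- and Meijer $G$-Forms of Stable Gibbs Partitions\\
From a Single Mellin Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ho, James and Lau showed that the Gibbs weights of the partition derived from
an $\alpha$-stable subordinator, conditioned on its total mass, are ratios of
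probability densities, ratios of Fox $H$-functions and, for rational $\alpha$,
ratios of Meijer $G$-functions. We give a short self-contained proof of all
three statements. One application of Fubini's theorem yields the Mellin
transforms of the numerator and the denominator together. The answer is a
quotient of two gamma functions, and each statement is read off from it. We use
no table of integrals, no calculus of $H$- or $G$-functions, and no formula or
distributional identity for the stable law other than its Laplace transform.

\medskip
\noindent\emph{AMS subject classifications.} Primary 60C05; secondary 60E07,
33C60.

\noindent\emph{Keywords.} Gibbs partitions, Mellin transform, Fox $H$- and
Meijer $G$-functions, stable Poisson--Kingman distributions.
\end{abstract}

\section{Introduction}

Fix $0<\alpha<1$, and write $f_\alpha$ for the density of the positive random
variable $S_\alpha$ determined by
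\begin{equation}\label{stable}
\E[e^{-\lambda S_\alpha}]=e^{-\lambda^\alpha},\qquad \lambda>0 .
\end{equation}
Think of $S_\alpha$ as the value at time one of a stable subordinator. The jumps
up to that time, divided by their sum, form a random discrete distribution, and
sampling from it produces an exchangeable partition of $\mathbb N$.
Pitman~\cite{Pit03} computed the \emph{exchangeable partition probability
function} (EPPF) of this partition given $S_\alpha=t$. Gnedin and
Pitman~\cite{GP} proved that these conditioned partitions, with two limiting
cases, are the extreme Gibbs partitions of type $\alpha$.

For $\alpha=1/2$ the conditional EPPF is given by Hermite functions, and
Pitman~\cite[Problem 4.3.3]{Pit06} asked what replaces them for other $\alpha$.
Ho, James and Lau~\cite{HJL} answered with Fox $H$- and Meijer $G$-functions,
and also gave a description by stable and beta variables. This note is a simpler
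proof of their result.

\subsection{Preliminaries}

Given $S_\alpha=t$, a particular partition of $\{1,\dots,n\}$ into $k$ blocks of
sizes $n_1,\dots,n_k$ has probability
$\GG^{(n,k)}_\alpha(t)\prod_{j=1}^k[1-\alpha]_{n_j-1}$. Here
$[a]_n=\Gamma(a+n)/\Gamma(a)$ and
\begin{equation}\label{weight}
\GG^{(n,k)}_\alpha(t)=
\frac{\alpha^k}{t^n\,\Gamma(n-k\alpha)\,f_\alpha(t)}
\int_0^t f_\alpha(t-v)\,v^{n-k\alpha-1}\,dv,\qquad 1\le k\le n,\quad t>0 .
\end{equation}
The theorems below are statements about the function \eqref{weight}. As usual,
$f_\alpha$ is the continuous version of the density. It is bounded and positive
on $(0,\infty)$; see Remark~\ref{regular}.

The proof in \cite{HJL} obtains the different descriptions of \eqref{weight}
from different sources. The stable and beta description uses a density
calculation, a product rule for beta variables, and an identity in law of
Perman, Pitman and Yor~\cite{PPY}. The $H$-function description starts from
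Schneider's formula for $f_\alpha$ \cite{Sch}, applies an integral from the
tables~\cite{PBM}, and then applies rules for lowering the order of an
$H$-function. The $G$-function description uses a factorization of $S_{m/r}$
into beta and gamma variables~\cite{CY}, a theorem of Springer and
Thompson~\cite{ST} on such products, and a second integral from~\cite{PBM}. The
sequel~\cite{HJL21} quotes the $H$- and $G$-representations from \cite{HJL},
and we know of no other written proof of the full result.

\subsection{Goals and Outline}

We replace all of these inputs by one calculation, Lemma~\ref{key}. The
numerator of \eqref{weight} is a power of $t$ times a convolution, so its Mellin
transform can be obtained directly from the Laplace transform \eqref{stable}.
The denominator $f_\alpha$ is the case $n=k=0$ of the same calculation.
Section~\ref{sec:cond} proves the lemma and the main theorem,
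\cite[Theorem 2.1]{HJL}. Sections~\ref{sec:rat} and~\ref{sec:uncond} deduce its
rational and unconditional forms, \cite[Theorems 3.1 and 4.1]{HJL}. Apart from
Euler's gamma and beta integrals, we need only Fourier uniqueness and inversion,
Stirling's formula and, for rational $\alpha$, Gauss's multiplication formula.
These are stated in the appendix.

The devices themselves are classical. Passing from \eqref{stable} to the
negative moments of $S_\alpha$ by a gamma integral is the standard calculation,
and Pitman~\cite[Corollary 6]{Pit03} applies the same integral to EPPFs. Mellin
inversion is the idea behind Schneider's formula, and it is developed for
general moments of gamma type by Janson~\cite{Jan}. The multiplication formula
is the usual way to reach the $G$-function form of $f_{m/r}$; see Penson and
G\'orska~\cite{PG}. Closest to our argument are \cite{HJL21}, which records the
Laplace transform \eqref{laplace} below, and Sibisi~\cite[Corollary 1.2]{Sib},
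who finds the real moments of the same fractional integral through the Prabhakar
function. The integral is also studied by contour methods in~\cite{GHLP}, and
moments of the beta--stable products appear in~\cite{BKW}. So we do not claim
the formula in Lemma~\ref{key} as new; see also Remark~\ref{PD}. Our point is
that it has a direct proof of a few lines, and that the whole theorem follows
from it.

\begin{rem}
For $\theta\ge0$, the variable $S_{\alpha,\theta}$ has density
$t^{-\theta}f_\alpha(t)/\E[S_\alpha^{-\theta}]$, so that
$S_{\alpha,0}=S_\alpha$. The variable $\beta_{a,b}$ has the beta$(a,b)$ law, with
$\beta_{a,0}=1$. Variables in a quotient are independent, and densities are
taken in their continuous versions.
\end{rem}

\section{Conditional EPPF}\label{sec:cond}

Put $g_{0,0}=f_\alpha$ and, for $1\le k\le n$,
\begin{equation}\label{g}
g_{n,k}(t)=\frac{\alpha^k}{t^n\,\Gamma(n-k\alpha)}
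\int_0^t f_\alpha(t-v)\,v^{n-k\alpha-1}\,dv,
\qquad\text{so that}\qquad
\GG^{(n,k)}_\alpha=\frac{g_{n,k}}{g_{0,0}} .
\end{equation}
These functions are nonnegative. They are continuous on $(0,\infty)$, by the
substitution $v=tu$ and dominated convergence.

\begin{lem}\label{key}
Let $1\le k\le n$ or $n=k=0$. For $\re z>0$,
\begin{equation}\label{mellin}
\int_0^\infty t^{-z}g_{n,k}(t)\,dt
=\alpha^{k-1}\,\frac{\Gamma(k+z/\alpha)}{\Gamma(n+z)},
\end{equation}
and the integral converges absolutely.
\end{lem}

\begin{proof}
The Laplace transform of a convolution is the product of the transforms, so
\begin{equation}\label{laplace}
\int_0^\infty e^{-\lambda t}\,t^n g_{n,k}(t)\,dt
=\alpha^k\lambda^{k\alpha-n}e^{-\lambda^\alpha}.
\end{equation}
For $n=k=0$ this is just \eqref{stable}. Multiply by $\lambda^{n+z-1}$ and
integrate over $\lambda>0$. Since
$\int_0^\infty\lambda^{n+z-1}e^{-\lambda t}\,d\lambda=\Gamma(n+z)\,t^{-n-z}$,
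we get
\[
\Gamma(n+z)\int_0^\infty t^{-z}g_{n,k}(t)\,dt
=\alpha^k\int_0^\infty\lambda^{k\alpha+z-1}e^{-\lambda^\alpha}\,d\lambda
=\alpha^{k-1}\,\Gamma(k+z/\alpha).
\]
For real $z$ the integrands are nonnegative, which justifies the change of
order. The real case then gives the absolute convergence needed for complex $z$.
\end{proof}

\begin{thm}[Ho, James and Lau]\label{main}
Let $0<\alpha<1$, $1\le k\le n$ and $t>0$.
\begin{enumerate}
\item[(i)] There is the identity in law
\begin{equation}\label{twolaws}
\frac{S_{\alpha,k\alpha}}{\beta_{k\alpha,\,n-k\alpha}}
\overset{d}{=}
\frac{S_{\alpha,(k-1)\alpha}}{\beta_{(k-1)\alpha+1,\,n-1-(k-1)\alpha}},
\end{equation}
which for $k=1$ reads
$S_{\alpha,\alpha}/\beta_{\alpha,n-\alpha}\overset{d}{=}S_\alpha/\beta_{1,n-1}$.
The common density $\tilde f_{\alpha,(n,k)}$ of the two sides satisfies
\[
\GG^{(n,k)}_\alpha(t)=\frac{\alpha^{k-1}\Gamma(k)}{\Gamma(n)}\,
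\frac{\tilde f_{\alpha,(n,k)}(t)}{f_\alpha(t)} .
\]
\item[(ii)] In terms of Fox $H$-functions,
\[
\GG^{(n,k)}_\alpha(t)=\alpha^k\,
\frac{\Hf{t}{(1-\frac1\alpha-k,\frac1\alpha)}{(-n,1)}}
     {\Hf{t}{(1-\frac1\alpha,\frac1\alpha)}{(0,1)}} .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Throughout, $\re z=1$.

(i) The case $n=k=0$ of the lemma gives, for $\re w>0$,
\[
\E[S_\alpha^{-w}]=\frac{\Gamma(w/\alpha)}{\alpha\,\Gamma(w)}
=\frac{\Gamma(1+w/\alpha)}{\Gamma(1+w)},
\]
and the last form also holds at $w=0$. Each side of \eqref{twolaws} is
$S_{\alpha,\theta}/\beta_{\eta,n-\eta}$, with $\theta=\eta=k\alpha$ on the left
and $\theta=(k-1)\alpha$, $\eta=\theta+1$ on the right. Use the first form of
$\E[S_\alpha^{-w}]$ on the left and the second form on the right. In both cases
\[
\E[S_{\alpha,\theta}^{-z}]
=\frac{\E[S_\alpha^{-\theta-z}]}{\E[S_\alpha^{-\theta}]}
=\frac{\Gamma(\eta)\,\Gamma(k+z/\alpha)}{\Gamma(k)\,\Gamma(\eta+z)},
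\qquad\text{while}\qquad
\E[\beta_{\eta,n-\eta}^{\,z}]
=\frac{\Gamma(n)\,\Gamma(\eta+z)}{\Gamma(\eta)\,\Gamma(n+z)} .
\]
When we multiply, $\eta$ cancels, and \eqref{mellin} gives
\[
\E\left[\left(\frac{S_{\alpha,\theta}}{\beta_{\eta,n-\eta}}\right)^{-z}\right]
=\frac{\Gamma(n)\,\Gamma(k+z/\alpha)}{\Gamma(k)\,\Gamma(n+z)}
=\frac{\Gamma(n)}{\alpha^{k-1}\Gamma(k)}\int_0^\infty t^{-z}g_{n,k}(t)\,dt .
\]
By uniqueness (A1), both variables have the density
$\Gamma(n)\,g_{n,k}/(\alpha^{k-1}\Gamma(k))$. In view of \eqref{g}, this is (i).

(ii) By Stirling's formula (A3), the right side of \eqref{mellin} at $z=1+iy$ is
at most a power of $|y|$ times $e^{-\pi(1/\alpha-1)|y|/2}$ for large $|y|$. It is
therefore integrable in $y$. Inversion (A2) and the definition \eqref{Hdef} give
\begin{equation}\label{barnes}
g_{n,k}(t)=\frac{\alpha^{k-1}}{2\pi i}\int_{-i\infty}^{i\infty}
\frac{\Gamma\bigl(k+(1-s)/\alpha\bigr)}{\Gamma(n+1-s)}\,t^{-s}\,ds
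=\alpha^{k-1}\,\Hf{t}{(1-\frac1\alpha-k,\frac1\alpha)}{(-n,1)} .
\end{equation}
This holds for $n=k=0$ as well. Divide the case $(n,k)$ by the case $(0,0)$.
\end{proof}

Two inputs of the original proof have turned into outputs. Schneider's formula
is the case $n=k=0$ of \eqref{barnes}, and the tabulated integral is the passage
from that case to general $(n,k)$. The Perman--Pitman--Yor identity is not
needed: all that \eqref{twolaws} requires of it is supplied by
$\Gamma(1+w)=w\Gamma(w)$.

\section{Rational Values and Meijer $G$-Functions}\label{sec:rat}

Let $\alpha=m/r$ with integers $1\le m<r$, not necessarily coprime. Set
\[
a_i=1-\frac1m-\frac{k+i}{r}\quad(0\le i\le r-1),\qquad
b_j=1-\frac1m-\frac{n+j}{m}\quad(0\le j\le m-1).
\]
The statement in \cite{HJL} uses the longer lists
\begin{align*}
\tau&=\Bigl(\bigl(1-\tfrac1m-\tfrac{i+k}{r}\bigr)_{i=1}^{r-1},\
\bigl(\tfrac{i-1}{m}-\tfrac kr\bigr)_{i=1}^{m}\Bigr),&
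\delta&=\Bigl(\bigl(1-\tfrac1m-\tfrac jm-\tfrac kr\bigr)_{j=1}^{m-1},\
\bigl(\tfrac{j-1-n}{m}\bigr)_{j=1}^{m}\Bigr).
\end{align*}

\begin{thm}[Ho, James and Lau]\label{rational}
Let $1\le k\le n$ and $t>0$. Put $x=r^rt^m/m^m$, or equivalently
$t=m\,r^{-r/m}x^{1/m}$. Then
\[
\GG^{(n,k)}_{m/r}(t)=m^{k-n}\,
\frac{\Gf{m+r-1}{2m-1}{x}{\tau}{\delta}}
{\Gf{r-1}{m-1}{x}{(1-\frac1m-\frac ir)_{i=1}^{r-1}}
                 {(1-\frac1m-\frac jm)_{j=1}^{m-1}}} .
\]
The $G$-function in the numerator equals the function $G^{0,r}_{r,m}$ of $x$
with upper parameters $(a_i)$ and lower parameters $(b_j)$.
\end{thm}

\begin{proof}
In \eqref{barnes} put $s=mu$ and $w=1/m-u$. The quotient of gamma functions
becomes $\Gamma(k+rw)/\Gamma(n+mw)$, and Gauss's formula (A4) gives
\[
\frac{\Gamma(k+rw)}{\Gamma(n+mw)}
=(2\pi)^{\frac{m-r}{2}}\,\frac{r^{k-1/2}}{m^{n-1/2}}
\left(\frac{r^r}{m^m}\right)^{w}
\frac{\prod_{i=0}^{r-1}\Gamma(1-a_i-u)}{\prod_{j=0}^{m-1}\Gamma(1-b_j-u)} .
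\]
Also $(r^r/m^m)^w\,t^{-s}\,ds=r^{r/m}x^{-u}\,du$. By the definition
\eqref{Gdef},
\begin{equation}\label{gG}
g_{n,k}(t)=C\,m^{k-n}\,\Gf{r}{m}{x}{(a_i)_{i=0}^{r-1}}{(b_j)_{j=0}^{m-1}},
\qquad C=(2\pi)^{\frac{m-r}{2}}\,(r/m)^{1/2}\,r^{r/m}.
\end{equation}
Divide by the case $n=k=0$, so that $C$ drops out.

It remains to match the parameter lists. A number that occurs in both lists
cancels from the integrand of \eqref{Gdef}. For $n=k=0$ we have $a_0=b_0$, and
deleting this pair leaves the stated denominator. Up to order, $\tau$ and
$\delta$ are the lists $(a_i)$ and $(b_j)$ with the same $m-1$ numbers
$l/m-k/r$, $0\le l\le m-2$, added to each. This gives the stated numerator.
\end{proof}

\begin{rem}
As a check on the constant, take $m=1$, $r=2$ and $n=k=0$ in \eqref{gG}. Then
$C=4/\sqrt\pi$ and the $G$-function is $(4t)^{-3/2}e^{-1/(4t)}$. The product is
L\'evy's density $t^{-3/2}e^{-1/(4t)}/(2\sqrt\pi)$, as it should be.
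\end{rem}

\section{Unconditional Gibbs Weights}\label{sec:uncond}

Let $h\ge0$ be measurable with $\E[h(S_\alpha)]=1$. Mixing the conditioned
partitions over the density $hf_\alpha$ gives the EPPF
$V_{n,k}\prod_{j=1}^k[1-\alpha]_{n_j-1}$, where
$V_{n,k}=\int_0^\infty\GG^{(n,k)}_\alpha(t)\,h(t)f_\alpha(t)\,dt$.

\begin{cor}[Ho, James and Lau]
Let $1\le k\le n$, and let $T_{n,k}$ be either variable in \eqref{twolaws}. Then
\[
V_{n,k}=\frac{\alpha^{k-1}\Gamma(k)}{\Gamma(n)}\,\E[h(T_{n,k})]
=\alpha^{k-1}\int_0^\infty h(t)\,
\Hf{t}{(1-\frac1\alpha-k,\frac1\alpha)}{(-n,1)}\,dt .
\]
In particular $V_{1,1}=1$.
\end{cor}

\begin{proof}
By \eqref{g}, $V_{n,k}=\int_0^\infty h(t)g_{n,k}(t)\,dt$. Apply
Theorem~\ref{main}(i) and \eqref{barnes}, and note that $T_{1,1}$ has the law of
$S_\alpha$.
\end{proof}

\begin{rem}\label{PD}
For $h(t)=t^{-\theta}/\E[S_\alpha^{-\theta}]$ with $\theta>0$, Lemma~\ref{key}
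gives
\[
V_{n,k}=\frac{\prod_{l=1}^{k-1}(\theta+l\alpha)}{[\theta+1]_{n-1}} .
\]
These are the known weights of the two-parameter Poisson--Dirichlet
partition~\cite{Pit03,Pit06}. So \eqref{mellin} is the two-parameter sampling
formula with $\theta$ allowed to be complex, and the $H$-function appears when
that formula is inverted in $\theta$.
\end{rem}

\section{Appendix: Definitions and Classical Facts}

Only two cases of the general definitions (see \cite{KS} or the appendix
of~\cite{HJL}) are needed. For $t>0$, $A>B>0$, $a<1$ and real $b$,
\begin{equation}\label{Hdef}
\Hf{t}{(a,A)}{(b,B)}=\frac1{2\pi i}\int_{-i\infty}^{i\infty}
\frac{\Gamma(1-a-As)}{\Gamma(1-b-Bs)}\,t^{-s}\,ds .
\end{equation}
For $x>0$, $p>q\ge0$, real $d_j$ and all $c_i<1$,
\begin{equation}\label{Gdef}
\Gf{p}{q}{x}{c_1,\dots,c_p}{d_1,\dots,d_q}
=\frac1{2\pi i}\int_{-i\infty}^{i\infty}
\frac{\prod_{i=1}^p\Gamma(1-c_i-u)}{\prod_{j=1}^q\Gamma(1-d_j-u)}\,x^{-u}\,du .
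\end{equation}
All poles lie to the right of the imaginary axis, so the axis is an admissible
contour, and both integrals converge absolutely by (A3). Every $H$- and
$G$-function above satisfies these conditions.

In (A1) and (A2), $\mu$ is a measure on $(0,\infty)$ with
$\int t^{-1}\mu(dt)<\infty$, and $\hat\mu(z)=\int t^{-z}\mu(dt)$ for $\re z=1$.
\begin{enumerate}
\item[(A1)] The function $\hat\mu$ determines $\mu$.
\item[(A2)] If $\mu$ has a continuous density $g$ and $\hat\mu$ is integrable on
the line $\re z=1$, then
$g(t)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\hat\mu(1-s)\,t^{-s}\,ds$ for every
$t>0$.
\item[(A3)] For fixed real $c$,
$|\Gamma(c+iy)|\sim\sqrt{2\pi}\,|y|^{c-1/2}e^{-\pi|y|/2}$ as $|y|\to\infty$
\cite[5.11.9]{DLMF}.
\item[(A4)] For an integer $\ell\ge1$ and $\re v>0$,
$\Gamma(\ell v)=(2\pi)^{(1-\ell)/2}\,\ell^{\ell v-1/2}
\prod_{j=0}^{\ell-1}\Gamma(v+j/\ell)$ \cite[5.5.6]{DLMF}.
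\end{enumerate}
Facts (A1) and (A2) are the Fourier uniqueness and inversion theorems, applied
to the image of the finite measure $t^{-1}\mu(dt)$ under $t\mapsto\log t$. The
Fourier transform of this image is $y\mapsto\hat\mu(1-iy)$.

\begin{rem}\label{regular}
The standard regularity of $f_\alpha$ also follows from \eqref{stable}. The
characteristic function of $S_\alpha$ has the integrable modulus
$e^{-|y|^\alpha\cos(\pi\alpha/2)}$, so $f_\alpha$ is bounded and continuous.
Positivity is needed only to divide by $f_\alpha$. To see it, note that
Lemma~\ref{key} and (A1) give $f_\alpha=g_{1,1}$. By \eqref{g}, a zero at $t>0$
would force $f_\alpha=0$ on $(0,t)$. Then
$e^{-\lambda^\alpha}\le e^{-\lambda t}$ for all $\lambda>0$, which fails for
large $\lambda$.
\end{rem}

\end{document}
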